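# Minimax rates for the coefficients of a stochastic heat equation observed under noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pointwise minimax rate for estimating a space-dependent diffusivity, divergence-free transport field or source coefficient of a stochastic heat equation observed under white noise. The result holds for every Hölder exponent, dimension, time horizon and noise level, with no logarithmic gaps. It settles a conjecture of Pasemann and Reiß: their lower bounds are sharp before the elbow they discovered, but in general not beyond it. The starting point is the reproducing kernel Hilbert space (RKHS) method of Altmeyer, Tiepner and Wahl.

## 1. The problem and the result

Let $\Lambda\subset\mathbb R^d$ be bounded and open with $0\in\Lambda$. Let $T\ge1$ and $0<\varepsilon\le1$. We observe $Y$ on $[0,T]\times\Lambda$, where
$$dX=-L_\theta X\,dt+dW,\qquad X(0)=0,\qquad dY=X\,dt+\varepsilon\,dV .$$
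Here $W,V$ are independent cylindrical Wiener processes on $L^2(\Lambda)$. The operator $L_\theta$ has Dirichlet boundary conditions, and $\theta$ enters at differential order $n$:

| $n$ | coefficient | $L_\theta$ | constraint |
|---|---|---|---|
| 2 | diffusivity | $-\nabla\cdot(\theta\nabla)$ | $\theta\ge1/2$ |
| 1 | transport, $d\ge2$ | $-\Delta+\theta\cdot\nabla$ | $\theta$ a vector field with $\nabla\cdot\theta=0$ |
| 0 | source | $-\Delta+\theta$ | $\theta\ge0$ |

Fix $\alpha>0$ and $R>1$. Let $\Theta$ be the set of such $\theta$ with Hölder norm $\|\theta\|_{C^\alpha}\le R$, and put
$$\mathfrak R=\inf_{\hat\theta}\sup_{\theta\in\Theta}\big(\mathbb E_\theta|\hat\theta-\theta(0)|^2\big)^{1/2}.$$

### Known results

Without measurement noise, Altmeyer and Reiß [1] estimated a nonparametric diffusivity from local measurements. Altmeyer, Tiepner and Wahl [2] obtained optimal parametric rates for all three orders. They computed the RKHS of $X$ and used it to bound Hellinger distances.

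For noisy observations, the best results are due to Pasemann and Reiß [3, 4]. Put
$$J=T\varepsilon^{1-n-d/2},\qquad \mathcal N=J\varepsilon^{\alpha+d/2},$$
except that for $n=0$ we take $J=T$ if $d=1$ and $J=T\log(e/\varepsilon)$ if $d=2$. The parametric rate is $J^{-1/2}$.

In [4] they prove the nonparametric lower bound $J^{-\alpha/(2\alpha+d)}$ up to an elbow at $\mathcal N\asymp1$, and different lower bounds beyond it. For $\varepsilon\asymp1$ the latter are [4, Table 2]
$$T^{-\frac{\alpha}{2\alpha+3}}\ \text{(diffusivity)},\qquad T^{-\frac{\alpha}{2\alpha+5}}\ \text{(transport)},\qquad T^{-\frac{\alpha}{2\alpha+4+d\wedge3}}\ \text{(source)}.$$
A matching upper bound was known only for the diffusivity, with $T$ fixed and $\alpha$ in a bounded interval $[1,\alpha_{\max}]$ [3]. They write in [4]:

> "We conjecture that our nonparametric lower bounds give the minimax rates also in all other cases, but the construction and analysis of corresponding estimators remains a challenging open problem."

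### The new result

Define
$$d^*=(d+2)\wedge6\ \ (n=2),\qquad d^*=(d+4)\wedge8\ \ (n=1),\qquad d^*=(d+4)\wedge10\ \ (n=0).$$
Put $\iota=1$ if $(n,d)\in\{(2,4),(1,4),(0,6)\}$, and $\iota=0$ otherwise.

**Theorem 1.** *Let $d<10-2n$. For all $T\ge1$ and $\varepsilon\in(0,1]$,*
$$\mathfrak R\asymp\begin{cases}J^{-\alpha/(2\alpha+d)},&\mathcal N\le1,\\[2pt] \varepsilon^{\alpha/2}\big(\mathcal N\log^\iota(e\mathcal N)\big)^{-\alpha/(2\alpha+d^*)},&\mathcal N\ge1,\end{cases}$$
*with constants depending only on $\Lambda,d,\alpha,R$. If $d\ge10-2n$, then $\mathfrak R=0$.*

This has three consequences.

1. **Before the elbow the conjectured rate is correct**, for all three coefficients and all $\alpha>0$.
2. **Beyond the elbow the conjecture is false in general.** For $\varepsilon\asymp1$, the diffusivity rate displayed above is correct only for $d=1$, and the source rate only for $d\le3$. For a planar diffusivity the true rate is $T^{-\alpha/(2\alpha+4)}$.
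3. **The case of a rough diffusivity, left open in [3], is solved.** For fixed $T$, $\alpha<1$ and $d\le3$, the rate is $\varepsilon^{\alpha(d+4)/(4\alpha+2d+4)}$.

The lower bounds use two smooth coefficients and also hold in probability. The estimators use knowledge of $\alpha$, $R$ and $\varepsilon$.

## 2. Preliminaries

Implicit constants never depend on $T,\varepsilon,\theta$ or the scales $h,\ell$. Unlabelled norms are $L^2$ norms or operator norms. Put
$$Q=(-1,1)^d,\qquad w(\lambda)=(1+\varepsilon\lambda)^{-1},$$
and fix a ball $\mathbb B\Subset\Lambda$ centred at $0$.

### The RKHS identity

On $L^2([0,T]\times\Lambda)$ let $S_\theta f(t)=\int_0^te^{-(t-s)L_\theta}f(s)\,ds$. The observations $Y(f)=\int\langle f,dY\rangle$ are centred Gaussian with covariance operator
$$\Sigma_\theta=\varepsilon^2+C_\theta,\qquad C_\theta=S_\theta S_\theta^* .$$

Suppose $L=L_\theta$ is self-adjoint and $v=S_\theta f$. Expanding $\|v'+Lv\|^2$ gives the squared RKHS norm of $v$:
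$$\|f\|^2=\|v'\|^2+\|Lv\|^2+\|L^{1/2}v(T)\|^2. \tag{1}$$
This is the version of [2, Theorem 3.1] with zero initial value. We use it for both the lower and the upper bounds. It implies
$$\|\partial_tS_\theta\|\lesssim1\quad\text{for all }n,\qquad\|\Delta S_\theta\|\lesssim1\quad\text{for }n\le1. \tag{2}$$
Indeed, for $n\le1$ the operator $L_\theta+\Delta$ is nonnegative or skew-symmetric. The energy and Poincaré inequalities then give $\|v\|+\|\nabla v\|\lesssim\|f\|$, and we apply (1) with $L=-\Delta$ to $f-(L_\theta+\Delta)v$.

### Information by scale

For $h\in(0,1]$, $\ell\in\{1,\frac12,\frac14,\dots\}$ and $r=\ell\wedge h$, define
$$i(\ell,h)=T\Big(\frac h\ell\Big)^dw(\ell^{-2})^2\times\begin{cases}\ell^{2-2n}\,w(r^{-2})^2,&n\le1,\\ \varepsilon^{-1}w(r^{-2}),&n=2.\end{cases}$$
As a function of $\ell$, this behaves like the following powers:

| | $\ell\ge\sqrt\varepsilon$ | $h\le\ell\le\sqrt\varepsilon$ | $\ell\le h\wedge\sqrt\varepsilon$ |
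|---|---|---|---|
| $n=1,2$ | $\ell^{-d}$ | $\ell^{4-d}$ | $\ell^{10-2n-d}$ |
| $n=0$ | $\ell^{2-d}$ | $\ell^{6-d}$ | $\ell^{10-d}$ |

So $\sum_\ell i(\ell,h)$ diverges if $d\ge10-2n$. Otherwise, summing geometric series gives
$$\sum_\ell i(\ell,h)\asymp I(h):=Jh^d\Big(1\wedge\frac h{\sqrt\varepsilon}\Big)^{d^*-d}\Big(1+\log_+\frac{\sqrt\varepsilon}h\Big)^\iota. \tag{3}$$
The function $I$ is increasing, $I(1)\ge1$, and $I(h/2)\asymp I(h)$. Let $h_*\in(0,1]$ solve $h_*^{2\alpha}I(h_*)=1$. Solving this equation shows that the first assertion of Theorem 1 is equivalent to
$$\mathfrak R\asymp h_*^\alpha .$$

## 3. The lower bound

Assume $d<10-2n$. Take $\theta_0\equiv1$ for $n=0,2$ and $\theta_0\equiv0$ for $n=1$. Let $\theta_1\in\Theta$ be smooth, with $\|\theta_1-\theta_0\|_\infty$ below a small constant. We index operators by $0$ and $1$, and put
$$\mathcal D=\|\Sigma_0^{-1/2}(C_1-C_0)\Sigma_1^{-1/2}\|_{\rm HS}.$$
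The Hellinger distance between the two laws is at most $\mathcal D/2$ [4, Proposition 2.3]. If that distance is at most $1$, then under one of the two laws any estimator errs by at least $|\theta_1(0)-\theta_0(0)|/2$ with probability bounded away from zero [5, Theorem 2.2].

### 3.1 Reduction to a spatial sum

Let $(\lambda_j,e_j)$ be the eigenpairs of $L_0$.

- For $n=2$, let $(\mu_k,f_k)$ be the eigenpairs of $L_1$, and put
$$b_{jk}=(\mu_k-\lambda_j)\langle e_j,f_k\rangle=\int(\theta_1-1)\nabla e_j\cdot\nabla f_k .$$
- For $n\le1$, put $(\mu_k,f_k)=(\lambda_k,e_k)$, $B=L_1-L_0$ and $b_{jk}=\langle Be_j,e_k\rangle$.

**Lemma 2.** *We have*
$$\mathcal D^2\lesssim T\sum_j\frac{w(\lambda_j)^2}{\lambda_j}\,\pi_j,\qquad \pi_j:=\sum_{k:\,\mu_k\ge\lambda_j/4}w(\mu_k)^2b_{jk}^2 .$$

A related bound for normal generators is developed in [4, Section 3]. The restriction to $\mu_k\ge\lambda_j/4$ is what lets us evaluate the sum sharply.

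*Proof.* Write $S_\lambda,C_\lambda,\Sigma_\lambda$ for the operators on $L^2[0,T]$ belonging to the scalar $L=\lambda$. Then
$$\|S_\lambda\|\le\lambda^{-1},\qquad\|S_\lambda\|_{\rm HS}^2\le\frac T{2\lambda},\qquad\|\Sigma_\lambda^{-1/2}S_\lambda\|^2\le\frac1{1+\varepsilon^2\lambda^2}\le2w(\lambda)^2. \tag{4}$$

*Case $n=2$.* By (1), the scalar RKHS inner product is
$$(v,z)_\lambda=\langle v',z'\rangle+\lambda^2\langle v,z\rangle+\lambda v(T)z(T),$$
and it satisfies $(C_\lambda f,z)_\lambda=\langle f,z\rangle$. Evaluate $(\cdot,\cdot)_\lambda-(\cdot,\cdot)_\mu$ at $(C_\lambda f,C_\mu g)$. This gives
$$C_\mu-C_\lambda=(\lambda-\mu)\,S_\lambda\Big[(\lambda+\mu)S_\lambda^*S_\mu+e^{-\lambda(T-\cdot)}\otimes e^{-\mu(T-\cdot)}\Big]S_\mu^* .$$
By (4), the bracket has Hilbert–Schmidt norm $\lesssim(T/(\lambda\wedge\mu))^{1/2}$.

The $(e_j,f_k)$ block of the operator defining $\mathcal D$ is $\langle e_j,f_k\rangle\,\Sigma_{\lambda_j}^{-1/2}(C_{\mu_k}-C_{\lambda_j})\Sigma_{\mu_k}^{-1/2}$. With $a_{jk}=w(\lambda_j)^2w(\mu_k)^2b_{jk}^2$ we obtain
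$$\mathcal D^2\lesssim T(A_0+A_1),\qquad A_0=\sum_{j,k}\frac{a_{jk}}{\lambda_j},\qquad A_1=\sum_{j,k}\frac{a_{jk}}{\mu_k}.$$

We check that $A_0$ is finite. By Bessel's inequality, the rows and columns of $m_{jk}=b_{jk}(\lambda_j\mu_k)^{-1/2}$ have bounded $\ell^2$ norms. Since $\mu_j\asymp\lambda_j\gtrsim j^{2/d}$ and $d\le5$,
$$\varepsilon^4A_0\le\sum m_{jk}^2\lambda_j^{-2}\mu_k^{-1}\le\sum m_{jk}^2(\lambda_j^{-3}+\mu_k^{-3})<\infty .$$

Now let $E=\varepsilon^{-1}(w(L_0)-w(L_1))$. Then $a_{jk}=\langle Ee_j,f_k\rangle^2$, so $A_i=\operatorname{tr}(EL_i^{-1}E)$. As $L_1^{-1}\le2L_0^{-1}$, we get $A_1\le2A_0$. The terms of $A_0$ with $\mu_k<\lambda_j/4$ therefore sum to at most $A_1/4\le A_0/2$. Absorbing them proves the claim.

*Case $n\le1$.* Write $w=w(L_0)$ and set
$$K=BS_0,\qquad B'=wB(L_0^{-1}+\varepsilon),\qquad Z=wBL_0^{-1/2}w .$$
We may assume $\|BL_0^{-1}\|\le1/4$. Since $B$ is symmetric or skew-symmetric, also $\|L_0^{-1}B\|\le1/4$. Hence $\|B'\|\le1/2$. By (1), $\|K\|\le1/4$.

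From $S_1=S_0(1+K)^{-1}$ we get $\Sigma_1\asymp\Sigma_0$ in the operator order, and
$$C_1-C_0=-S_0(1+K)^{-1}(K+K^*+KK^*)(1+K^*)^{-1}S_0^* .$$
Moreover $wK=K'w$, where $K'=B'L_0S_0$ has norm at most $1/2$. So $w(1+K)^{-1}=(1+K')^{-1}w$, and (4) yields
$$\mathcal D\lesssim\|wKw\|_{\rm HS}+\|wKK^*w\|_{\rm HS}.$$

By (4), the square of the first term is at most $T\|Z\|_{\rm HS}^2$. With $z_j=wBe_j$, the square of the second is
$$\sum_{j,k}\operatorname{tr}(C_{\lambda_j}C_{\lambda_k})\langle z_j,z_k\rangle^2\le T\sum_{\lambda_j\le\lambda_k}\frac{\langle z_j,z_k\rangle^2}{\lambda_j\lambda_k^2}\le T\sum_{j,k}\langle Ze_j,B'e_k\rangle^2\le T\|Z\|_{\rm HS}^2 .$$
The middle inequality uses $w(\lambda_j)\ge w(\lambda_k)$. Finally,
$$\|Z\|_{\rm HS}^2=\sum_{j,k}\lambda_j^{-1}w(\lambda_j)^2w(\lambda_k)^2b_{jk}^2 .$$
Since $b_{jk}^2=b_{kj}^2$, at least half of this sum comes from $\lambda_k\ge\lambda_j$. ∎

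We need two estimates to evaluate the sum. First, Bessel's inequality shows that if
$$b_{jk}=\langle F_0,f_k\rangle+\langle F_1,\nabla f_k\rangle+\mu_k\langle F_2,f_k\rangle\quad\text{for all }k,$$
then
$$\pi_j\lesssim w(\lambda_j)^2\|F_0\|^2+\varepsilon^{-1}w(\lambda_j)\|F_1\|^2+\varepsilon^{-2}\|F_2\|^2. \tag{5}$$

Second, for $x\in\mathbb B$ and $\lambda\ge1$,
$$\sum_{\lambda_j\le\lambda}|\nabla^me_j(x)|^2\lesssim\lambda^{m+d/2}. \tag{6}$$
To see this, apply interior regularity and Sobolev embedding on a ball of radius $c\lambda^{-1/2}$. They give $|\nabla^mv(x)|\lesssim\lambda^{m/2+d/4}\sum_{k\le m+d}\lambda^{-k}\|\Delta^kv\|$. Now take the supremum over unit vectors $v$ in the span of $\{e_j:\lambda_j\le\lambda\}$.

### 3.2 The alternatives

Let $s$ be small and let $\{|x|\le h\}\subset\mathbb B$. Write $\|\cdot\|_h$ for the $L^2$ norm on this ball.

**Source and transport.** Choose $\Gamma_*\in C_c^\infty(\{|x|<1\})$ with $\Delta\Gamma_*(0)\ne0$. For $n=1$, take it to be a divergence-free vector field. Put $\Gamma=sh^2\Gamma_*(\cdot/h)$ and $\theta_1=\theta_0+\Delta\Gamma$. With $u=\nabla^ne_j$,
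$$Be_j=(\Delta\Gamma)\cdot u=\Delta(\Gamma\cdot u)-2\sum_k\partial_k(\Gamma\cdot\partial_ku)+\Gamma\cdot\Delta u .$$
Apply (5) to each of these two expressions, using $|\Delta u|\le\lambda_j|u|$ and $w(\lambda)\le(\varepsilon\lambda)^{-1}$. This gives
$$\pi_j\lesssim s^2\min\{w(\lambda_j),h^2/\varepsilon\}^2\big(\|\nabla^ne_j\|_h^2+\lambda_j^{-1}\|\nabla^{n+1}e_j\|_h^2\big). \tag{7}$$

**Diffusivity.** We use an inclusion that leaves affine functions undisturbed outside its support. It is a smooth version of the coated spheres of Hashin and Shtrikman [6]. We analyse it with the corrector and flux corrector of homogenisation theory [7].

First take $h=1$. Fix $0\le\zeta\in C_c^\infty(\frac12,1)$ with $\zeta\ne0$, and put $z=s\zeta$. Define functions of $\varrho=|x|$ by
$$p_1=\exp\Big(-\int_\varrho^\infty z\,\frac{dt}t\Big),\qquad p_2=\exp\Big((d-1)\int_\varrho^\infty\frac z{1+z}\frac{dt}t\Big),\qquad m=\int_\varrho^\infty\frac{zp_2}{1+z}\frac{dt}t .$$
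Then $p_2=1+(d-1)m$. Set
$$\theta_1=\frac{p_2}{(1+z)p_1},\qquad\psi_a=(p_1-1)x_a,\qquad\sigma_{abc}=m\,(\delta_{ab}x_c-\delta_{ac}x_b).$$
The functions $\theta_1-1$, $\psi$ and $\sigma$ are smooth, are supported in the unit ball, and are $O(s)$ in every $C^k$ norm. Also $\theta_1(0)-1\gtrsim s$. With $\hat x=x/|x|$, differentiation gives
$$\theta_1(\delta_{ab}+\partial_b\psi_a)=p_2\delta_{ab}+\varrho m'\,(\delta_{ab}-\hat x_a\hat x_b)=\delta_{ab}+\sum_c\partial_c\sigma_{abc}. \tag{8}$$
For general $h$, replace $(\theta_1,\psi,\sigma)$ by $(\theta_1(\cdot/h),\,h\psi(\cdot/h),\,h\sigma(\cdot/h))$. This preserves (8).

Test the equation $L_1f_k=\mu_kf_k$ against $e_j+\psi\cdot\nabla e_j\in H_0^1(\Lambda)$. Insert (8) and integrate the $\sigma$ term by parts. Second derivatives of $f_k$ cancel because $\sigma_{abc}=-\sigma_{acb}$. We obtain
$$b_{jk}=\langle F_1,\nabla f_k\rangle-\mu_k\langle\psi\cdot\nabla e_j,f_k\rangle,\qquad (F_1)_b=\sum_a\theta_1\psi_a\partial_{ab}e_j-\sum_{a,c}\sigma_{abc}\partial_{ac}e_j .$$
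Here $|\psi|+|\sigma|\lesssim sh$. Apply (5) to this representation and to the original one, in which $F_1=(\theta_1-1)\nabla e_j$. This gives
$$\pi_j\lesssim s^2\varepsilon^{-1}\min\{w(\lambda_j),h^2/\varepsilon\}\big(\|\nabla e_j\|_h^2+\lambda_j^{-1}\|\nabla^2e_j\|_h^2\big). \tag{9}$$

**Conclusion.** Insert (7) or (9) into Lemma 2. Group the eigenvalues into dyadic blocks $\lambda_j\asymp\ell^{-2}$ and use (6). Since $\min\{w(\ell^{-2}),h^2/\varepsilon\}\asymp w((\ell\wedge h)^{-2})$, block $\ell$ contributes $\lesssim s^2i(\ell,h)$. By (3),
$$\mathcal D^2\lesssim s^2I(h).$$
Take $h=ch_*$ and $s=c'h^\alpha$ with small constants $c,c'$. Then $\theta_1\in\Theta$, $\mathcal D\le1$ and $|\theta_1(0)-\theta_0(0)|\gtrsim h_*^\alpha$. Hence $\mathfrak R\gtrsim h_*^\alpha$.

## 4. From the observations to elliptic equations

As in [3], we use earlier observations as instrumental variables. We arrange them so that their covariances with later observations solve exact elliptic equations.

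Fix $0\le\beta\in C_c^\infty(\frac14,\frac34)$ with $\int\beta=1$. For dyadic $\ell\le1/2$ put
$$\tau=\ell^2,\qquad N=\lfloor T/(2\tau)\rfloor,\qquad\beta^k_m(t)=\tau^{-3/2}\beta^{(k)}(t/\tau-m).$$
For $\varphi,\chi\in L^2(\Lambda)$ and $k\ge0$, define a statistic $\hat G^k_\ell$ and an operator $G^k_\ell$ by
$$\hat G_\ell^k(\varphi,\chi)=-\frac1N\sum_{m=0}^{N-1}Y(\beta_{2m+1}^{k+1}\varphi)\,Y(\beta_{2m}^1\chi),\qquad\langle G_\ell^k\chi,\varphi\rangle=\mathbb E_\theta\hat G_\ell^k(\varphi,\chi).$$

The two time supports in each product are disjoint, so $V$ does not contribute to the mean. Note that $\beta_m^{k+1}=\partial_t(\tau\beta_m^k)$ and $\|\tau\beta_m^k\|\asymp1$. Also $\operatorname{Cov}(X(t),X(s))=e^{-(t-s)L_\theta}\operatorname{Cov}(X(s))$ for $t>s$. By (2) and integration by parts in $t$,
$$\|G_\ell^k\|\le C_k,\qquad G_\ell^{k+1}=\tau L_\theta G_\ell^k. \tag{10}$$

If $L_\theta$ is self-adjoint, the scalar covariance $e^{-\lambda t}\sinh(\lambda s)/\lambda$ gives $G_\ell^0=g(\tau L_\theta)$, where
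$$g(\lambda)=\frac\lambda{2N}\sum_{m<N}\iint\beta(t-2m-1)\,\beta(s-2m)\big(e^{-\lambda(t-s)}+e^{-\lambda(t+s)}\big)\,ds\,dt .$$
For every $N$,
$$\tfrac12\lambda e^{-3\lambda/2}\le g(\lambda)\le\lambda e^{-\lambda/2},\qquad|g'|\le1. \tag{11}$$

**Lemma 3 (variances).** *Let $(\ell_a,\varphi_a,\chi_a)$ be a finite family in which the $\varphi_a$ belonging to the same scale have disjoint supports. For $k=0,1$,*
$$\operatorname{Var}\sum_a\hat G^k_{\ell_a}(\varphi_a,\chi_a)\lesssim\sum_a\frac{\tau_a}T\Big(1+\frac\varepsilon{\tau_a}\Big)^4\|\varphi_a\|^2\|\chi_a\|^2 .$$
*If $n\le1$ and $\varphi_a\in C_c^\infty(\Lambda)$, then also*
$$\operatorname{Var}\sum_a\hat G^0_{\ell_a}(\tau_a\Delta\varphi_a,\chi_a)\lesssim\sum_a\frac{\tau_a}T\Big(1+\frac\varepsilon{\tau_a}\Big)^2\big(\|\varphi_a\|+\varepsilon\|\Delta\varphi_a\|\big)^2\|\chi_a\|^2 .$$

*Proof.* For a pair $\Phi=(\Phi_1,\Phi_2)$ of test functions, with $\Phi_2=0$ if $n=2$, put $\mathcal Y(\Phi)=Y(\partial_t\Phi_1+\Delta\Phi_2)$. By (2) and duality,
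$$\operatorname{Var}\mathcal Y(\Phi)\lesssim[\Phi]^2:=\|\Phi_1\|^2+\|\Phi_2\|^2+\varepsilon^2\|\partial_t\Phi_1+\Delta\Phi_2\|^2 .$$
Wick's formula therefore bounds the variance of a finite sum $\sum\mathcal Y(\Phi)\mathcal Y(\Psi)$ by a constant times the squared norm of $\sum\Phi\otimes\Psi$, taken in the Hilbert tensor product associated with $[\cdot]$.

The form $[\cdot]^2$ is local, so tensors with disjoint supports are orthogonal. The tensors here are indexed by $(a,m)$, and their supports are disjoint. Within one scale this follows from the assumption. Between scales it holds because the time lag lies in $(\tau/2,3\tau/2)$ and $\tau$ is a power of $4$.

It remains to insert $\Phi=(\tau\beta_{2m+1}^k\varphi,0)$ or $\Phi=(0,\tau\beta_{2m+1}^1\varphi)$, together with $\Psi=(\tau\beta_{2m}^0\chi,0)$, and to use $1/N\lesssim\tau/T$. ∎

The centred sums in Lemma 3 lie in the second Wiener chaos. Their $L^p(\mathbb P)$ norms are therefore at most $C_p$ times their standard deviations [8, Theorem 5.10].

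Put $\gamma=\alpha\wedge\frac12$, $P_0(x)=|x|^2/2$, and $P_i(x)=x_i$ for $1\le i\le d$. Write $\chi^{\ell,y}=\chi((\cdot-y)/\ell)$.

**Lemma 4 (instruments).** *For each $\eta>0$ there are $\chi_*,\chi_0,\dots,\chi_d\in C_c^\infty(\mathbb R^d)$ and positive constants $\ell_0,c_0,C_0$ with the following property. Let $\theta\in\Theta$, $y\in\mathbb B$ and $\ell\le\ell_0$, and put*
$$U_i(x)=(G_\ell^0\chi_i^{\ell,y})(y+\ell x),\qquad i\in\{*,0,\dots,d\}.$$
*Then $\|U_i\|_{C^{1,\gamma}(Q)}\le C_0$, and there is $c_*\in[c_0,C_0]$ such that on $Q$*
$$|U_*-c_*|\le\eta c_*,\qquad|\nabla U_i-c_*\nabla P_i|\le\eta c_*\quad(0\le i\le d).$$

*Proof. Regularity.* Fix $\chi\in C_c^\infty(\mathbb R^d)$ and let $U^k(x)=(G_\ell^k\chi^{\ell,y})(y+\ell x)$. By (10), each $U^k$ is uniformly bounded in $L^2$, and $\tilde LU^k=U^{k+1}$. Here $\tilde L$ is $\tau L_\theta$ in the rescaled coordinates. On $2Q$ it is uniformly elliptic, with coefficients bounded in $C^\gamma$.

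The interior $W^{1,p}$ estimate [9, Chapter 7] and Sobolev embedding turn a local $L^p$ bound on $U^{k+1}$ into a local bound on $U^k$ with the Sobolev-improved exponent. After finitely many steps, $U^1$ is locally bounded. The interior Schauder estimate [10, §8.11] then bounds $U^0$ in $C^{1,\gamma}(Q)$.

*Freezing the coefficient.* Let $a=\theta(y)$ if $n=2$, and $a=1$ otherwise. We claim that, with $\Delta$ acting on $\mathbb R^d$,
$$\|U^0-g(-a\Delta)\chi\|_{C^1(Q)}\to0\quad\text{as }\ell\to0,\text{ uniformly in }\theta,y,T. \tag{12}$$
By the regularity bound, convergence in $L^2$ suffices.

For $n\le1$ we first reduce to $L_\theta=-\Delta$. Let $S_\Delta$ be the corresponding solution operator, $B=L_\theta+\Delta$ and $\Psi=\tau\beta_m^0\varphi$. From $S_\theta-S_\Delta=-S_\Delta BS_\theta$, integration by parts in time and (2), we get
$$|\langle(S_\theta-S_\Delta)f,\partial_t\Psi\rangle|=|\langle\partial_tS_\theta f,B^*S_\Delta^*\Psi\rangle|\lesssim\|f\|\,\|\nabla S_\Delta^*\Psi\| .$$
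Since $\int_0^\infty\|\nabla e^{t\Delta}\varphi\|^2dt=\|\varphi\|^2/2$, the last norm is at most $\int\|\Psi(t)\|\,dt=\ell\|\varphi\|$. So replacing $L_\theta$ by $-\Delta$ changes $G_\ell^0$ by $O(\ell)$ in operator norm.

Now take any sequence of parameters with $\ell\to0$. Along a subsequence, $a$ converges, and by (11) $g$ converges uniformly. Denote the limits again by $a$ and $g$. The coefficient $\tilde a$ of $\tilde L$ tends to $a$ locally uniformly. For $\phi\in C_c^\infty(\mathbb R^d)$, the energy estimate gives
$$\|(1+\tilde L)^{-1}(1-a\Delta)\phi-\phi\|\lesssim\|(\tilde a-a)\nabla\phi\|\to0 .$$
The functions $(1-a\Delta)\phi$ are dense in $L^2(\mathbb R^d)$. Hence the resolvents, extended by zero, converge strongly. Polynomial approximation of $g$ in the variable $(1+\lambda)^{-1}$ now proves (12).

*Choice of the instruments.* Take a radial $\chi\in C_c^\infty(\mathbb R^d)$, $\chi\neq0$, with nonnegative Fourier transform. Put
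$$\chi_0=-\chi(\delta\,\cdot),\qquad\chi_i=\partial_i\chi_0,\qquad\chi_*=\partial_1^2\chi_0 .$$
The function $\bar U=g(-a\Delta)\chi_0$ is radial, so $\nabla\bar U(0)=0$ and $\nabla^2\bar U(0)=c_*\mathrm{Id}$ for some $c_*$. Fourier inversion and (11) give $c_*\asymp\delta^4$ and $\|\nabla^3\bar U\|_\infty\lesssim\delta^5$. Hence on $Q$,
$$|\nabla^2\bar U-c_*\mathrm{Id}|+|\nabla\bar U-c_*x|\lesssim\delta c_* .$$
Choose $\delta$ small, and then choose $\ell_0$ by (12). ∎

## 5. A local polynomial estimator

This section proves the upper bound except when $n=2$, $d\le4$ and $h_*\ll\sqrt\varepsilon$.

Let $2hQ\subset\mathbb B$ and let $K$ be a large constant. Fix $0\le\varphi_*\in C_c^\infty(Q)$ with integral one, and apply Lemma 4 with a small $\eta$. Call a dyadic $\ell\le\ell_0$ *admissible* if $\ell\le\sqrt\varepsilon$ when $n\ge1$, and in addition $\ell\le h/K$ when $n=2$.

For admissible $\ell$, put $r=\ell\wedge(h/K)$ and $\mathcal G_\ell=2r\mathbb Z^d\cap hQ$. For $y\in\mathcal G_\ell$ put $\varphi=r^{-d}\varphi_*((\cdot-y)/r)$. Define the following objects, where $u=G_\ell^0\chi$ and $p$ is a polynomial, vector-valued if $n=1$:

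| $n$ | $\chi$ | $\rho_{\ell,y}$ | $\hat m_{\ell,y}(p)$ |
|---|---|---|---|
| 0 | $\chi_*^{\ell,y}$ | $u\varphi$ | $\hat G_\ell^0(p\varphi,\chi)$ |
| 1 | $(\chi_i^{\ell,y})_{i=1}^d$ | $\ell\varphi\,(\partial_ju_i)_{ij}$ | $-\ell\,\hat G_\ell^0(\nabla\cdot(p\varphi),\chi)$ |
| 2 | $\chi_0^{\ell,y}$ | $-\tau\nabla u\cdot\nabla\varphi$ | $\hat G_\ell^0(\tau\nabla\cdot(p\nabla\varphi),\chi)$ |

Also put
$$\hat t_{\ell,y}=\ell^{n-2}\big[\hat G_\ell^1(\varphi,\chi)+\hat G_\ell^0(\tau\Delta\varphi,\chi)\big]\quad(n\le1),\qquad\hat t_{\ell,y}=-\hat G_\ell^1(\varphi,\chi)\quad(n=2).$$
By (10) and integration by parts,
$$\mathbb E\,\hat m_{\ell,y}(p)=\int\rho_{\ell,y}\,p,\qquad\mathbb E\,\hat t_{\ell,y}=\int\rho_{\ell,y}\,\theta. \tag{13}$$
The weight $\rho_{\ell,y}$ is supported in $y+rQ$. By Lemma 4 it has bounded $L^1$ norm, and the symmetric part of $\int\rho_{\ell,y}$ is at least $c_0/2$. For $n=2$ this uses $-\int x\cdot\nabla\varphi_*=d$.

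Let $\mathcal S$ be a finite set of admissible scales. Put $I_{\mathcal S}=\sum_{\ell\in\mathcal S}i(\ell,h)$, and define the weighted average
$$\operatorname{Av}(\cdot)=\sum_{\ell\in\mathcal S}\frac{i(\ell,h)}{I_{\mathcal S}}\,\frac1{|\mathcal G_\ell|}\sum_{y\in\mathcal G_\ell}(\cdot).$$
Let $\mathcal P$ be the polynomials of degree less than $\alpha$, with norm $|p|_h=\sup_{2hQ}|p|$. Define $\hat p\in\mathcal P$ by the linear system
$$\operatorname{Av}\big(\tilde p(y)\cdot\hat m_{\ell,y}(\hat p)\big)=\operatorname{Av}\big(\tilde p(y)\cdot\hat t_{\ell,y}\big)\quad\text{for all }\tilde p\in\mathcal P. \tag{14}$$
The estimator $\hat\theta$ is $\hat p(0)$ projected onto the ball of radius $R$, or $0$ if (14) is singular.

*Coercivity.* On $y+rQ$ we have $|p-p(y)|\lesssim|p|_h/K$. Comparing Riemann sums with integrals on the finite-dimensional space $\mathcal P$, we obtain for large $K$
$$\operatorname{Av}\Big(p(y)\cdot\int\rho_{\ell,y}\,p\Big)\ge\frac{c_0}2\operatorname{Av}|p(y)|^2-\frac CK|p|_h^2\gtrsim|p|_h^2 .$$

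*Variance.* Let $|p|_h,|\tilde p|_h\le1$. We have
$$\|\nabla^k\varphi\|^2\lesssim r^{-d-2k},\qquad\|\chi\|^2\asymp\ell^d,\qquad|\mathcal G_\ell|\asymp(h/r)^d .$$
For either side of (14), the bound of Lemma 3 for the average over $y$ at scale $\ell$ is therefore at most a constant times
$$\frac{\ell^{2n-2}}T\Big(1+\frac\varepsilon{\ell^2}\Big)^2\Big(1+\frac\varepsilon{r^2}\Big)^2\Big(\frac\ell h\Big)^d\asymp\frac1{i(\ell,h)} .$$
For $n=1$ the left side of (14) uses $(\ell^2+\varepsilon)/r\le2\varepsilon/r^2$. For $n=2$ we use $r=\ell\le\sqrt\varepsilon$. Lemma 3 applies to all scales together, so both sides of (14) have variance $\lesssim1/I_{\mathcal S}$.

*Risk.* By Chebyshev's inequality, the system (14) has a uniformly bounded inverse outside an event of probability $\lesssim1/I_{\mathcal S}$. Substitute the Taylor polynomial of $\theta$ at $0$ into (14). By (13), the residual has mean $O(h^\alpha)$ and variance $O(1/I_{\mathcal S})$. Hence
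$$\mathbb E_\theta|\hat\theta-\theta(0)|^2\lesssim h^{2\alpha}+1/I_{\mathcal S}. \tag{15}$$

If $d\ge10-2n$, then $I_{\mathcal S}$ can be made arbitrarily large for each $h$. Thus $\mathfrak R=0$.

Otherwise take $h\asymp h_*$. The table in Section 2 shows that we can achieve $I_{\mathcal S}\gtrsim I(h)$ in each of these cases:

- $n\le1$;
- $n=2$ and $d=5$;
- $n=2$ and $h_*\ge c_1\sqrt\varepsilon$, for any fixed $c_1>0$.

In these cases (15) gives $\mathfrak R\lesssim h_*^\alpha$.

## 6. The diffusivity below the noise scale

It remains to treat $n=2$, $d\le4$ and $h_*<c_1\sqrt\varepsilon$. The small constant $c_1$ is chosen last.

Here the informative instruments are much wider than the bandwidth, so a single polynomial would have too much bias. We instead solve for $\theta$ on a cube of side $2\ell$, at resolution $h$.

### 6.1 Scales

Take dyadic numbers $h\asymp h_*$ and $\ell_1\asymp\sqrt\varepsilon$, with $\ell_1\le\ell_0\sqrt\varepsilon$. Let $\mathcal S=\{\ell_1\}$ if $d\le3$. If $d=4$, let $\mathcal S$ consist of all dyadic $\ell\in[\sqrt{h\ell_1},\ell_1]$.

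Fix $\ell\in\mathcal S$ and put $b=h/\ell$. Then $b\ge h$, and $b$ is uniformly small when $c_1$ is small. By (3),
$$1/i(\ell,h)\asymp|\mathcal S|\,h^{2\alpha},\qquad|\mathcal S|\lesssim\log(1/b). \tag{16}$$

Apply Lemma 4 at $y=0$, with $\eta$ to be fixed below. Put $a(x)=\theta(\ell x)$ and $F_i(x)=(G_\ell^1\chi_i^{\ell,0})(\ell x)$. By (10),
$$-\nabla\cdot(a\nabla U_i)=F_i\quad\text{on }Q,\qquad0\le i\le d .$$
For $\varphi\in L^2(Q)$, the statistics
$$\hat U_i(\varphi)=\ell^{-d}\hat G_\ell^0(\varphi^{\ell,0},\chi_i^{\ell,0}),\qquad\hat F_i(\varphi)=\ell^{-d}\hat G_\ell^1(\varphi^{\ell,0},\chi_i^{\ell,0})$$
are unbiased for $U_i(\varphi):=\int U_i\varphi$ and $F_i(\varphi):=\int F_i\varphi$. Lemma 3 bounds their variances by a constant times
$$\frac{\varepsilon^4}{T\ell^6}\|\varphi\|^2\asymp\frac{b^{d+2}\|\varphi\|^2}{i(\ell,h)}. \tag{17}$$

### 6.2 Trial and test functions

Divide $Q$ into cubes of side $b$. Let $\mathcal V$ be the continuous functions that, on each cube, are polynomials of degree at most $\lceil\alpha\rceil$ in each variable. Let $(\phi_z)$ be its Lagrange basis on equally spaced nodes $z$; the origin is a node. We identify elements of $\mathcal V$ with their nodal vectors. The norm $|t|_p=(b^d\sum_z|t_z|^p)^{1/p}$ is equivalent to the $L^p(Q)$ norm.

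Following the dual-basis idea of [11], choose a smooth $k_z$, compactly supported inside a cube adjacent to $z$, such that
$$\int k_zv=v(z)\quad(v\in\mathcal V),\qquad|\nabla^mk_z|\lesssim b^{-d-m}.$$
Then $\Pi f=\sum_z\langle f,k_z\rangle\phi_z$ is a local projection onto $\mathcal V$. Taylor's theorem gives $\|a-\Pi a\|_\infty\lesssim h^\alpha$.

Fix $\omega\in C_c^\infty(\{|x|<1\})$ with integral one. The Bogovskiĭ operator is
$$\mathcal Bk(x)=\int k(y)\,\mathfrak n(y,x-y)\,dy,\qquad\mathfrak n(y,v)=v\int_1^\infty\omega(y+tv)\,t^{d-1}dt .$$
It maps $C_c^\infty(Q)$ into $C_c^\infty(Q)^d$, and for $1<p<\infty$ and $m\ge0$ it satisfies
$$\nabla\cdot\mathcal Bk=k-\omega\int k,\qquad\|\mathcal Bk\|_{W^{m+1,p}}\le C_{m,p}\|k\|_{W^{m,p}}.$$
See [12, §III.3] and [13]; the case $d=1$ is elementary.

Define $\varphi[k]=(\varphi_0,\dots,\varphi_d)$ by
$$\varphi_0=-\frac\omega d\int k,\qquad(\varphi_1,\dots,\varphi_d)=\mathcal Bk+\frac{x\,\omega}d\int k .$$
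Then
$$\sum_{i=0}^d\nabla P_i\cdot\nabla\varphi_i=k,\qquad\|\varphi[k]\|_{W^{m+1,p}}\lesssim\|k\|_{W^{m,p}}. \tag{18}$$

The test functions $\varphi_z=\varphi[k_z]$ also satisfy
$$|\nabla^m\varphi_z(x)|\lesssim(b+|x-z|)^{1-d-m},\qquad m=0,1,2. \tag{19}$$
Indeed, $|\nabla_y^j\nabla_v^m\mathfrak n(y,v)|\lesssim|v|^{1-d-m}$. For $|x-z|\ge Cb$, differentiate the kernel. For $|x-z|\le Cb$, differentiate $\int k_z(x-v)\,\mathfrak n(x-v,v)\,dv$ instead.

### 6.3 The estimator

Let $\hat A_{ij}=-\hat U_i(\partial_jk_0)$ for $1\le i,j\le d$. Its mean is $A_{ij}=\int k_0\,\partial_jU_i$. Define block-diagonal matrices, indexed by $0,\dots,d$, by
$$\Gamma=\operatorname{diag}(A_{11},A)^{-1},\qquad\hat\Gamma=\operatorname{diag}(\hat A_{11},\hat A)^{-1}.$$
For $v\in\mathcal V$ put
$$\hat{\mathcal R}_{zij}(v)=\hat F_j(\varphi_{z,i})+\hat U_j\big(\nabla\cdot(v\nabla\varphi_{z,i})\big).$$
Its mean is $\mathcal R_{zij}(v)=\int(a-v)\nabla U_j\cdot\nabla\varphi_{z,i}$.

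Let $\hat a_\ell\in\mathcal V$ solve the square linear system
$$\sum_{i,j}\hat\Gamma_{ij}\hat{\mathcal R}_{zij}(\hat a_\ell)=0\quad\text{for all nodes }z. \tag{20}$$
The estimator $\hat\theta$ is $|\mathcal S|^{-1}\sum_{\ell\in\mathcal S}\hat a_\ell(0)$, truncated to $[-R,R]$. Set $\hat\theta=0$ if a required inverse does not exist.

### 6.4 Stability and bias

Put $E_i=\sum_j\Gamma_{ij}\nabla U_j-\nabla P_i$. By Lemma 4, $|A-c_*\mathrm{Id}|\le C\eta c_*$ and hence $\|E_i\|_\infty\le C\eta$, with $C$ independent of $\eta$.

For $i\ge1$, the $E_i$ are the rows of $A^{-1}\big((\partial_jU_i)_{ij}-A\big)$. Hölder continuity of the gradients therefore gives
$$|E_i(x)|\lesssim(b+|x|)^\gamma,\qquad1\le i\le d. \tag{21}$$

Define $(\mathcal Ef)_z=\int f\sum_iE_i\cdot\nabla\varphi_{z,i}$. Put $\kappa=\gamma/8$ and $q=d/\kappa$. We have
$$|\mathcal Ef|_p\le C_p\,\eta\,\|f\|_{L^p}\quad(p=2,q),\qquad|(\mathcal Ef)_0|\lesssim\|f\|_{L^q}. \tag{22}$$
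The first bound follows by duality, applying (18) to $k=b^d\sum_zt_zk_z$. For the second, (19), (21) and the boundedness of $\nabla\varphi_{0,0}$ give $|(\mathcal Ef)_0|\lesssim\int|f|\,|x|^{\gamma-d}dx$. Hölder's inequality then applies because $q>d/\gamma$.

Now fix $\eta$ so small that $\mathcal E$ has norm at most $1/2$ on $\mathcal V$ for both $|\cdot|_2$ and $|\cdot|_q$. By (18), the noiseless version of (20) has linear part $-M$, where $M=1+\mathcal E$. Consequently
$$\|M^{-1}\|_{2\to2}\le2,\qquad\|M^{-1}\|_{q\to q}\le2,\qquad\|M^{-1}\|_{\infty\to\infty}\lesssim b^{-\kappa}. \tag{23}$$

Consider the bias vector $\mathsf b_z=\sum_{ij}\Gamma_{ij}\mathcal R_{zij}(\Pi a)$. Since $\int k_z(a-\Pi a)=0$, we have $\mathsf b=\mathcal E(a-\Pi a)$. So $e=M^{-1}\mathsf b$ satisfies $|e|_q\lesssim h^\alpha$ and $e=\mathcal E(a-\Pi a-e)$. The second bound in (22) gives
$$|(M^{-1}\mathsf b)_0|\lesssim h^\alpha. \tag{24}$$

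### 6.5 The linear noise term

Put
$$\zeta_z=\sum_{ij}\Gamma_{ij}(\hat{\mathcal R}-\mathcal R)_{zij}(\Pi a),\qquad\xi_\ell=(M^{-1}\zeta)_0 .$$
By (23), $\xi_\ell=\sum_zt_z\zeta_z$ with deterministic $t_z$ satisfying $\sum t_z^2\le4$. With $\Phi=\varphi[\sum t_zk_z]$, this reads
$$\xi_\ell=\sum_{ij}\Gamma_{ij}\Big[(\hat F_j-F_j)(\Phi_i)+(\hat U_j-U_j)\big(\nabla\cdot(\Pi a\,\nabla\Phi_i)\big)\Big].$$
By (18), $\|\Phi\|_{H^1}\lesssim b^{-d/2}$ and $\|\Phi\|_{H^2}\lesssim b^{-1-d/2}$. Also $|\nabla\Pi a|\lesssim b^{-1}$. So every test function in this formula has norm $\lesssim b^{-1-d/2}$.

Apply Lemma 3 jointly over the scales, and then use (17) and (16):
$$\mathbb E\Big(\frac1{|\mathcal S|}\sum_{\ell\in\mathcal S}\xi_\ell\Big)^2\lesssim\frac1{|\mathcal S|^2}\sum_{\ell\in\mathcal S}\frac1{i(\ell,h)}\lesssim h^{2\alpha}. \tag{25}$$

### 6.6 The remainder

Define
$$\Xi=|\hat A-A|+\max_{z,i,j}\Big(|(\hat F_j-F_j)(\varphi_{z,i})|+\sum_{z'}\big|(\hat U_j-U_j)\big(\nabla\cdot(\phi_{z'}\nabla\varphi_{z,i})\big)\big|\Big).$$
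By (19),
$$\sum_{z'}\|\nabla\cdot(\phi_{z'}\nabla\varphi_{z,i})\|\lesssim b^{-1-d/2}\log(1/b),\qquad\|\nabla\varphi_{z,i}\|_{L^1}\lesssim\log(1/b).$$
The other test functions in $\Xi$ have norm $\lesssim b^{-1-d/2}$, and there are $O(b^{-d})$ nodes. Using (16), (17) and the equivalence of moments in the second chaos, we get
$$\|\Xi\|_{L^p(\mathbb P)}\le C_p\,h^\alpha\,b^{-d/p}\log^{3/2}(1/b).$$
Hence $\|\Xi\|_{L^p(\mathbb P)}\le C_p'\,h^\alpha b^{-\kappa}$ for all large $p$, and so for every finite $p$.

Since $b\ge h$ and $\kappa\le\alpha/8$, Markov's inequality gives $\mathbb P(\Xi>b^{\alpha/2})\lesssim h^{3\alpha p/8}$. Take $p=8$. Then the event $\Omega_0$ on which $\Xi\le b^{\alpha/2}$ for every $\ell\in\mathcal S$ satisfies $\mathbb P(\Omega_0^c)\lesssim h^{2\alpha}$.

Let $-\hat M$ be the linear part of (20). On $\Omega_0$, for small $b$,
$$|\hat\Gamma-\Gamma|\lesssim\Xi,\qquad\|\hat M-M\|_{\infty\to\infty}\lesssim\Xi\log(1/b),\qquad\max_{z,i,j}|\hat{\mathcal R}_{zij}(\Pi a)|\lesssim\Xi+h^\alpha\log(1/b).$$
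By (23), we can choose $c_1$ so small that $\|M^{-1}(\hat M-M)\|_{\infty\to\infty}\le1/2$ on $\Omega_0$. Then $\hat M$ is invertible and $\|\hat M^{-1}\|_{\infty\to\infty}\lesssim b^{-\kappa}$.

Equation (20) says that
$$\hat M(\hat a_\ell-\Pi a)=\mathsf b+\zeta+\Big(\sum_{ij}(\hat\Gamma-\Gamma)_{ij}\hat{\mathcal R}_{zij}(\Pi a)\Big)_z .$$
Using $\hat M^{-1}-M^{-1}=\hat M^{-1}(M-\hat M)M^{-1}$ and the preceding bounds, we obtain on $\Omega_0$
$$\hat a_\ell(0)-\Pi a(0)=(M^{-1}\mathsf b)_0+\xi_\ell+O\big(b^{-3\kappa}\,\Xi\,(\Xi+h^\alpha)\big).$$
The last term has $L^2(\mathbb P)$ norm $\lesssim h^{2\alpha}b^{-5\kappa}\le h^\alpha$.

Finally, average over $\ell\in\mathcal S$. Combine (24), (25), the bound $|\Pi a(0)-\theta(0)|\lesssim h^\alpha$, and the bound on $\mathbb P(\Omega_0^c)$. This gives
$$\sup_{\theta\in\Theta}\mathbb E_\theta|\hat\theta-\theta(0)|^2\lesssim h_*^{2\alpha}.$$
Together with Sections 3 and 5, this proves Theorem 1. ∎
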